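\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\title{Quantum Online Exp-concave Optimization\\ with One Exact Query or with Noisy Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much a quantum player gains in online $\alpha$-exp-concave optimization with zeroth-order feedback, in dimension $n$ over $T$ rounds. He et al.\ obtained regret $O((DG+1/\alpha)n\log T)$ from four exact quantum queries per round, where $D$ is the diameter and $G$ the Lipschitz constant. We show that one exact query per round attains the full-information minimax regret up to an arbitrarily small term. This regret is at most $\alpha^{-1}\ln\binom{T+n}{n}$, whatever $D$ and $G$ are. Our main result dispenses with exact values. If a query only prepares a quantum coin whose bias is the loss, then $T$ queries in total give expected regret $O(n^7\log^{10}(nT)/\alpha)$ against an oblivious adversary. Classical players with polylogarithmically many coin tosses per round have regret $\widetilde\Omega(\sqrt T)$, so the advantage is exponential in its dependence on $T$. Against a completely adaptive adversary, we show that the optimal quantum regret with such queries is $\widetilde\Theta(T^{1/3})$ in fixed dimension.
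\end{abstract}

\section{Introduction}

This paper concerns online convex optimization with exp-concave losses that can only be evaluated. A convex body $\K\subset\R^n$ is given. In round $t=1,\dots,T$ a player commits to $x_t\in\K$, pays $f_t(x_t)$ for a loss $f_t$ selected by an adversary, and may then query $f_t$. Performance is measured by the regret
\[
R(T)=\sum_{t=1}^T f_t(x_t)-\inf_{u\in\K}\sum_{t=1}^T f_t(u).
\]

\begin{definition}
For $\alpha>0$, we call $f:\K\to\R$ $\alpha$-exp-concave when $e^{-\alpha f}$ is concave.
\end{definition}

With full information, exponential weights has regret $O(\alpha^{-1}n\log T)$. With gradients, the online Newton step has regret $O((DG+1/\alpha)n\log T)$ for $G$-Lipschitz losses on a set of diameter $D$ \cite{HAK}. He et al.\ \cite{He24} matched the latter bound using four quantum evaluations per round.

Their result leaves two questions. The first is whether the term $DG$ is necessary. It is unbounded in portfolio selection, for example. The second is whether quantum queries provably improve the dependence on $T$. The comparison in \cite{He24} is with a one-query classical algorithm \cite{Liu}, while $n+1$ exact classical values per round already give logarithmic regret for smooth losses \cite{ADX}. Both logarithmic bounds extract a gradient from the low-order digits of function values, which noise destroys. Polylogarithmic regret from noisy quantum queries is known when the loss is the same in every round \cite{Wan,LZ}. To our knowledge it was not known for adversarial losses.

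\paragraph{Problem Setting.}
As in \cite{He24}, $f_t$ can be queried only in round $t$, at any points of $\K$, and only $x_t$ is charged. A \emph{completely adaptive} adversary picks $f_t$ and its oracle after seeing the decisions $x_1,\dots,x_t$. An \emph{oblivious} adversary fixes them all in advance. We use two oracles.

The \emph{exact oracle} is $Q_f\ket{x}\ket{z}=\ket{x}\ket{z+f(x)}$. We follow the usual conventions: stored numbers are treated as exact, and a query with the second register in a Fourier state applies the phase $e^{\mathrm i\lambda f(x)}$ for a chosen $\lambda$ \cite{Jordan}. The only assumption on the losses is $\alpha$-exp-concavity.

The \emph{noisy oracle} is defined for $f:\K\to[0,1]$. It is a family of unitaries $O_{f,y}$, $y\in\K$, such that measuring the first qubit of $O_{f,y}\ket0$ gives $1$ with probability $f(y)$. A query is one use of $O_{f,y}$ or its inverse, possibly controlled or in superposition over $y$. This is the Bernoulli form of the reward oracle of quantum bandits \cite{Wan}. A coherent sampler of any $[0,1]$-valued variable with mean $f(y)$ implements it with one controlled rotation. A classical player receives only the measured bit. For this oracle we take $\alpha\le1$, since $\alpha$ may always be decreased.

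\paragraph{Contribution.} We prove three results, summarized in Table~\ref{tab}. None assumes smoothness or Lipschitz continuity.
\begin{itemize}
\item One exact query per round is as good as full information (Theorem~\ref{exact}). In the model of \cite{He24}, this removes $DG$, reduces four queries to one, and is minimax optimal for every $\K$, $\alpha$ and $T$.
\item With one noisy query per round on average, the expected regret against an oblivious adversary is polylogarithmic in $T$ (Theorem~\ref{main}). Players that keep no quantum state between rounds need $\widetilde\Omega(\sqrt T)$ (Theorem~\ref{lower}(a)). These include all classical players, and quantum players that measure a fresh gradient estimate in each round.
\item With noisy queries and a completely adaptive adversary, the optimal exponent of $T$ is $1/3$ (Theorems~\ref{adaptive} and~\ref{lower}(b)).
\end{itemize}

\begin{table}[ht]
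\centering
\caption{Regret for online exp-concave optimization. The lower bounds allow $\kappa$ queries in every round. Our noisy algorithms make $O(\log(nT))$ queries in any one round.}\label{tab}
\begin{tabular}{llll}
\toprule
Paper & Queries per round & Adversary & Regret\\
\midrule
\cite{He24} & 4 exact & compl.\ adaptive & $O((DG+1/\alpha)n\log T)$\\
Theorem~\ref{exact} & 1 exact & compl.\ adaptive & $\alpha^{-1}\big(\ln\binom{T+n}{n}+\delta\big)$\\
\midrule
\cite{BJLR} & 1 noisy, classical & oblivious & $\widetilde O(n^{3/2}\sqrt T)$\\
Theorem~\ref{lower}(a) & $\kappa$ noisy, classical memory & oblivious & $\Omega(\sqrt T/\kappa)$\\
Theorem~\ref{main} & 1 noisy, on average & oblivious & $O(n^7\log^{10}(nT)/\alpha)$\\
Theorem~\ref{adaptive} & 1 noisy, on average & compl.\ adaptive & $\widetilde O(n^{16/3}(T/\alpha)^{1/3}+n^7/\alpha)$\\
Theorem~\ref{lower}(b) & $\kappa$ noisy & compl.\ adaptive & $\Omega(T^{1/3}/\kappa^{2/3})$\\
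\bottomrule
\end{tabular}
\end{table}

Section~\ref{prelim} collects notation and standard facts. Section~\ref{methods} describes the algorithms and Section~\ref{analysis} bounds their regret. Section~\ref{ext} treats adaptive adversaries under noise and gives the lower bounds. Appendix~\ref{related} discusses earlier work, and Appendix~\ref{proofs} contains all proofs.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
We assume $T\ge2$ and put $L=\lceil\log_2(2nT)\rceil$ and $d=n+1$. Vector norms are Euclidean unless marked, $\Ball(x,r)$ is a closed ball, and $\Pi_P$ is the projection onto $P$. The vectors $U$ and $S$ are independent and uniform on the unit ball and the unit sphere. A convex body is \emph{isotropic} if its uniform distribution has mean $0$ and covariance $I$. An affine change of coordinates achieves this and preserves exp-concavity.

We identify an affine function $a(x)=a_0+g\cdot x$ with the vector $(a_0,dg)\in\R^{d}$, whose norm we write $\|a\|$. Thus $|a(x)|\le2\|a\|$ on $\Ball(0,d)$, and $\|\nabla a\|\le\|a\|/d$.

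\subsection{Basic Concepts and Frameworks}
We use the following known results.
\begin{enumerate}
\item[(F1)] An isotropic body $P$ satisfies $\Ball(0,1)\subset P\subset\Ball(0,d)$ \cite{KLS}. A closed half-space containing a point of norm at most $\lambda$ contains at least a fraction $1/e-\lambda$ of its volume \cite{BV}.
\item[(F2)] If $Y$ is uniform on a convex body, $C$ is convex and symmetric, and $\Pr[Y\in C]\ge4/5$, then $\Pr[Y\notin\lambda C]\le2^{-\lambda}$ for $\lambda\ge1$ (Borell's lemma \cite{Borell}).
\item[(F3)] Let $Z_t$ be a martingale in a Euclidean space with $Z_0=0$ and increments of norm at most $b$. Let $V_t$ be the sum of the conditional second moments of its first $t$ increments. Then
$\Pr[\exists t:\|Z_t\|\ge z,\ V_t\le v]\le2\exp(-z^2/(2v+2bz/3))$.
This is the Bernstein inequality of \cite{Pinelis}, applied to the martingale stopped before $V_t$ exceeds $v$.
\item[(F4)] If $\Psi$ is $(1/\eta)$-strongly convex and $\mu_t$ minimizes $\Psi(x)+\sum_{\tau<t}g_\tau\cdot x$ over $P$, then
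$\sum_tg_t\cdot(\mu_t-u)\le\max_P\Psi-\min_P\Psi+\eta\sum_t\|g_t\|^2$ for all $u\in P$ \cite{SS}.
\item[(F5)] If a unitary $V$ block-encodes a Hermitian $H$, meaning $(\bra0\otimes I)V(\ket0\otimes I)=H$, then for $|\lambda|\le1$ one can apply $e^{\mathrm i\lambda H}$ with error $\xi$ using $O(\log(1/\xi))$ controlled calls to $V$ and $V^\dagger$ \cite{LC,GSLW}.
\end{enumerate}

\section{Quantum Online Methods}\label{methods}

\subsection{One Exact Query}
Exp-concavity makes $e^{-\alpha f}$ a positive concave function. It therefore lies below its tangent plane, and the gradient of $f$ is bounded away from the boundary of $\K$. Jordan's algorithm at a randomly shifted point recovers this plane.

\begin{lemma}\label{jordan}
Let $\K$ be isotropic, $f$ be $\alpha$-exp-concave, $0<\epsilon\le1/4$ and $x\in(1-\epsilon)\K$. One query to $Q_f$ produces $\tilde g\in\R^n$ such that, with probability at least $1-2\epsilon$,
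\[
e^{\alpha(f(x)-f(u))-\epsilon}\le1+\epsilon-\tilde g\cdot(u-x)\qquad\text{for all }u\in\K.
\]
\end{lemma}

The online Newton step relaxes this inequality to a quadratic one, and that is where $DG$ enters. Algorithm~\ref{alg1} passes it unrelaxed to a full-information algorithm.

\begin{algorithm}[H]
\caption{One-Query Reduction}\label{alg1}
\begin{algorithmic}[1]
\REQUIRE A full-information algorithm $\mathcal A$ and $\delta\in(0,1)$.
\STATE Use coordinates in which $\K$ is isotropic. Let $\epsilon=\delta/(4T)$.
\FOR{$t=1$ to $T$}
\STATE Receive $z_t$ from $\mathcal A$ and play $x_t=(1-\epsilon)z_t$.
\STATE Obtain $\tilde g_t$ from Lemma~\ref{jordan} and put $p_t(u)=1+\epsilon-\tilde g_t\cdot(u-x_t)$.
\STATE Give $\mathcal A$ the loss $-\alpha^{-1}\ln p_t$ if $p_t>0$ on $\K$, and the zero loss otherwise.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Noisy Queries}
A few noisy queries say little about any single $f_t$. Phases from different rounds add up, however, so a \emph{sum} over many rounds can be measured at the price of one measurement error.

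We express this as a counter. In step $t$ it is fed $(w_t,y_t,y_t')$, where $w_t\in\R^{n'}$, $\|w_t\|\le1$ and $y_t,y'_t\in\K$. An \emph{ideal counter with error $\sigma$} outputs, after $t=0,1,\dots$ steps,
\[
\sum_{\tau\le t}\big(f_\tau(y_\tau)-f_\tau(y'_\tau)\big)w_\tau+\nu_t .
\]
Here the array $(\nu_t)$ is drawn in advance, independently of everything else. Its $n'$ coordinate sequences are i.i.d., every $\nu_t$ has the same law, and $\|\nu_t\|_\infty\le\sigma$. A reset clears the sum and starts a fresh array.

\begin{lemma}\label{counter}
For $n'\le44nL$ there is a quantum counter that makes $q=O(L)$ noisy queries in a step with $w_t\ne0$, and none in other steps, with the following property. In any adaptive classical interaction of $T$ steps, with resets, its transcript is within total variation distance $1/T$ of that of an ideal counter with error $\sigma$, where $L\le\sigma=O(L^{5/2})$.
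\end{lemma}

The quantities that we sum are affine lower bounds on the losses.

\begin{lemma}\label{tangent}
Let $f:\K\to[0,1]$ be $\alpha$-exp-concave with $\alpha\le1$, and let $\Ball(m,s)\subset\operatorname{int}\K$. Put $Y=m+sU$, $Y'=m+sS$ and
\[
a(x)=\E[f(Y)+\nabla f(Y)\cdot(x-Y)],\qquad \gamma=\E[\nabla f(Y)\cdot(Y-m)].
\]
Then:
\begin{enumerate}
\item[(i)] $a\le f$ on $\K$, $\ \E(f-a)(Y)=\gamma\ge0$, and $\E(f-a)(Y')\le2\gamma$.
\item[(ii)] $a(x)=\E f(Y)+\frac ns\E[(f(Y')-f(Y))\,S\cdot(x-Y')]$.
\item[(iii)] If $\Ball(0,r)\subset\K$, then $\E f(rU)\ge a(0)+\gamma r/s$.
\item[(iv)] If $\|x-m\|\le s/(3\sqrt n)$, then $f(x)\le a(x)+2\gamma$.
\item[(v)] $(f(y)-f(y'))^2\le\frac5\alpha[(f-a)(y)+(f-a)(y')]$ for all $y,y'\in\K$.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg2} runs in \emph{epochs}, each on a body $P\subset\K$. It sums the planes of Lemma~\ref{tangent} at a moving center $m^0$, which follows gradient descent, and at fixed test centers $m^1,\dots,m^k$. When a test plane shows that a constant fraction of $P$ is much worse than the player, that part is \emph{cut} off. When every remaining point is worse than the player, the algorithm \emph{restarts} from $\K$. A \emph{phase} consists of the epochs between consecutive restarts.

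The counter has $k+2$ blocks of length $d$, labeled $0,\dots,k$ and $*$. We write $\hat A^i$ for $2\Lambda\omega$ times the current output in block $i$, read as an affine function. Blocks $0$ and $*$ receive the same input. Block $0$ steers the queries and block $*$ the decisions, so the noise in the decisions never feeds back into the planes. The parameters are set in Section~\ref{analysis}.

\begin{algorithm}[H]
\caption{Quantum Online Cutting Method}\label{alg2}
\begin{algorithmic}[1]
\REQUIRE Parameters $\rho,s,k,p,\omega,\Lambda,W,\eta$.
\STATE Set $P=\K$ and $\hat H=0$. Round $1$ starts an epoch.
\FOR{$t=1$ to $T$}
\STATE If $t$ starts an epoch, pass to coordinates in which $P$ is isotropic and reset the counter. Let $m^1,\dots,m^k$ be $k/2$ fresh independent uniform points of $\Ball(0,1/10)$ and their negatives.
\STATE Play $x_t=(1-\rho)\Pi_P(-\eta\nabla\hat A^*)$ and set $m^0=(1-\rho)\Pi_P(-\eta\nabla\hat A^0)$.
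\STATE With probability $1-p$ let $w=0$. Otherwise draw $U$, $S$, a uniform $i\in\{0,\dots,k\}$, and one of two equally likely types:\\
\quad\emph{slope:} $y=m^i+sS$, $\ y'=m^i+sU$, $\ \ell(x)=\frac ns S\cdot(x-y)$;\\
\quad\emph{level:} $y=m^i+sU$, $\ y'=m^0+sU$, $\ \ell(x)=1$.\\
Let $w$ be $\ell/(2\Lambda)$ in block $i$, also in block $*$ if $i=0$, and zero elsewhere.
\STATE Feed $(w,y,y')$ to the counter. From its new output form $\hat h_t=\max_{0\le i\le k}\hat A^i-\min_P\hat A^0$.
\IF{$\min_P(\hat H+\hat h_t)\ge W/2$}
\STATE \emph{Restart:} set $P=\K$ and $\hat H=0$, and end the epoch.
\ELSIF{$\hat h_t(2m^i)>W$ for some $i\ge1$}
\STATE \emph{Cut:} replace $P$ by $\{x\in P:\hat h_t(x)\le W\}$, add $\hat h_t$ to $\hat H$, and end the epoch.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

The function $\hat H$ is carried along when coordinates change. If a step would take the total number of queries above $T$, the player stops querying and plays arbitrarily.

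\section{Parameter Selection and Regret Analysis}\label{analysis}

We begin with the exact oracle.

\begin{theorem}\label{exact}
Let $\mathcal A$ be a deterministic full-information algorithm with regret at most $R_{\mathcal A}$ on every sequence of $T$ $\alpha$-exp-concave losses on $\K$. Algorithm~\ref{alg1} makes one exact query per round. Against a completely adaptive adversary, it has $R(T)\le R_{\mathcal A}+\delta/\alpha$ with probability at least $1-\delta$. One may take $R_{\mathcal A}=\alpha^{-1}\ln\binom{T+n}{n}$.
\end{theorem}

The infimum of $R_{\mathcal A}$ is the value of a game of perfect information. A completely adaptive adversary can force any smaller regret against any player, so Theorem~\ref{exact} is optimal up to $\delta/\alpha$.

For Algorithm~\ref{alg2}, take $q$ and $\sigma$ from Lemma~\ref{counter} and set
\begin{gather*}
N=\lceil6n\ln(24T)\rceil,\quad \rho=\frac1{40N},\quad r=\frac1{10L},\quad s=\rho r,\quad k=20L,\quad p=\frac1{2q},\\
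\omega=\frac{2(k+1)}p,\qquad \Lambda=\frac{2nd}s,\qquad \Xi=2\Lambda\omega\sigma\sqrt d,\qquad B_0=\frac{10^4\Lambda^2\omega\sigma}\alpha .
\end{gather*}
Here $\Xi$ bounds the norm of the counter noise in each $\hat A^i$. The last free parameter is $B\ge B_0$, the scale of the regret in one epoch. It determines
\[
W=B/\rho=40NB,\qquad \eta=d^2/B,\qquad v=160\,\omega\Lambda^2B/\alpha .
\]

We analyze the \emph{ideal run}, which uses the ideal counter and has no cap on queries. Sums over $\tau$ range over the current epoch up to round $t$. Let $a^i_t,\gamma^i_t$ be given by Lemma~\ref{tangent} for $f_t$ and the center $m^i$ of round $t$. Put $c_t=\E f_t(m^0+sU)$, $g_t=\nabla a^0_t$, and
\[
F_t=\sum_\tau(f_\tau-c_\tau),\qquad A^i_t=\sum_\tau(a^i_\tau-c_\tau),\qquad M_t=\min_PA^0_t,\qquad h_t=\max_{0\le i\le k}A^i_t-M_t .
\]
The function $h_t$ is convex, it is nonnegative on $P$, and $h_t\le F_t-M_t$ on $\K$. Its estimate $\hat h_t$ is also convex and nonnegative on $P$.

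Let $\bar x_t$ be the average of the formula for $x_t$ when the noise in block $*$ is replaced by an independent copy, with the counter's inputs held fixed. Put $\chi_t=g_t\cdot(x_t-\bar x_t)$.

\begin{lemma}\label{epoch}
In the ideal run, against either adversary, there is an event $\mathcal G$ of probability at least $1-2/T$ on which, for every $t$:
\begin{enumerate}
\item[(a)] $|\hat h_t-h_t|\le4B$ on $P$, and $h_t\le T+3W$ on $\K$;
\item[(b)] $\sum_\tau d^2\|g_\tau\|^2\le v$;
\item[(c)] $\sum_\tau(f_\tau(x_\tau)-f_\tau(u))\le13B-h_t(u)+\sum_\tau\chi_\tau$ for all $u\in\K$.
\end{enumerate}
If the adversary is oblivious, $\mathcal G$ does not depend on the noise in block $*$.
\end{lemma}

Let $H_t$ be $h_t$ plus the final functions $h$ of the earlier epochs of the current phase. The next lemma shows that discarded points stay harmless, and that a completed phase pays for all its epochs.

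\begin{lemma}\label{phase}
On $\mathcal G$, every phase has at most $N$ epochs and $H_t\ge0$ on $\K$ for all $t$. If round $t$ ends in a restart, then $H_t\ge16NB$ on $\K$.
\end{lemma}

Against an oblivious adversary the terms $\chi_t$ have mean zero, which gives our main result.

\begin{theorem}\label{main}
Let an oblivious adversary choose $\alpha$-exp-concave losses $f_t:\K\to[0,1]$, with $\alpha\le1$. Algorithm~\ref{alg2} with $B=B_0$ makes at most $T$ noisy queries in total and $O(\log(nT))$ in any round, and
\[
\E R(T)=O\big(n^7\log^{10}(nT)/\alpha\big).
\]
\end{theorem}

\section{Extensions}\label{ext}

\subsection{Completely Adaptive Adversaries}
An adversary who sees $x_t$ can correlate $g_t$ with the noise in $x_t$. A smaller step size limits the damage.

\begin{theorem}\label{adaptive}
Take $B=\max\{B_0,(640\,\Xi^2\omega\Lambda^2T/\alpha)^{1/3}\}$. For the losses of Theorem~\ref{main}, now chosen by a completely adaptive adversary, Algorithm~\ref{alg2} obeys the same query bounds and has
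\[
R(T)\le14NB=\widetilde O\big(n^{16/3}(T/\alpha)^{1/3}+n^7/\alpha\big)
\]
with probability at least $1-4/T$.
\end{theorem}

\subsection{Lower Bounds}
Theorem~\ref{main} needs both quantum memory and an oblivious adversary.

\begin{theorem}\label{lower}
Let $\K=[-1,1]^n$, let the losses be $1$-exp-concave with values in $[0,1]$, and let the player make at most $\kappa\ge1$ noisy queries per round.
\begin{enumerate}
\item[(a)] If the player keeps only classical information between rounds, an oblivious adversary can force $\E R(T)\ge\sqrt T/(24\kappa)$.
\item[(b)] If $T\ge100$ and $\kappa\le\sqrt T$, a completely adaptive adversary can force $\E R(T)=\Omega(T^{1/3}/\kappa^{2/3})$ against any quantum player.
\end{enumerate}
\end{theorem}

The hard losses are quadratics with bounded derivatives, so the bounds also hold under the Lipschitz and smoothness assumptions of \cite{He24}.

\section{Conclusion and Discussion}
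With exact values, one quantum query per round replaces full information. With noisy values and polylogarithmically many queries per round, quantum memory lowers the regret from order $\sqrt T$ to polylogarithmic against oblivious adversaries, and to order $T^{1/3}$ against completely adaptive ones.

Our bounds concern regret and queries. The algorithms integrate over convex bodies, and we make no claim that they match the running time of the online Newton step. We do not expect the powers of $n$ and $\log T$ in the noisy bounds to be optimal. It is also open whether polylogarithmic regret survives when the player makes exactly one noisy query per round and pays for the queried point.

\begin{thebibliography}{99}\small
\bibitem{ADX} A. Agarwal, O. Dekel, L. Xiao. Optimal algorithms for online convex optimization with multi-point bandit feedback. COLT 2010.
\bibitem{AS} N. Agarwal, K. Singh. The price of differential privacy for online learning. ICML 2017.
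\bibitem{AGGW} J. van Apeldoorn, A. Gily\'en, S. Gribling, R. de Wolf. Convex optimization using quantum oracles. Quantum 4:220, 2020.
\bibitem{BJLR} A. Bakhtiari, K. Jamieson, T. Lattimore, L. Ratliff. Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret. arXiv:2611.33531.
\bibitem{BBBV} C. Bennett, E. Bernstein, G. Brassard, U. Vazirani. Strengths and weaknesses of quantum computing. SIAM J. Comput. 26, 1997.
\bibitem{BV} D. Bertsimas, S. Vempala. Solving convex programs by random walks. J. ACM 51, 2004.
\bibitem{Borell} C. Borell. Convex measures on locally convex spaces. Ark. Mat. 12, 1974.
\bibitem{BHMT} G. Brassard, P. H\o yer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. Contemp. Math. 305, 2002.
\bibitem{BLE} S. Bubeck, Y. T. Lee, R. Eldan. Kernel-based methods for bandit convex optimization. STOC 2017.
\bibitem{CCLW} S. Chakrabarti, A. Childs, T. Li, X. Wu. Quantum algorithms and lower bounds for convex optimization. Quantum 4:221, 2020.
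\bibitem{CSS} T.-H. H. Chan, E. Shi, D. Song. Private and continual release of statistics. ACM TISSEC 14, 2011.
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
\bibitem{FKM} A. Flaxman, A. Kalai, H. B. McMahan. Online convex optimization in the bandit setting. SODA 2005.
\bibitem{GAW} A. Gily\'en, S. Arunachalam, N. Wiebe. Optimizing quantum optimization algorithms via faster quantum gradient computation. SODA 2019.
\bibitem{GSLW} A. Gily\'en, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. STOC 2019.
\bibitem{HAK} E. Hazan, A. Agarwal, S. Kale. Logarithmic regret algorithms for online convex optimization. Mach. Learn. 69, 2007.
\bibitem{HL} E. Hazan, Y. Li. An optimal algorithm for bandit convex optimization. arXiv:1603.04350.
\bibitem{He24} J. He, C. Liu, X. Liu, L. Li, J. C. S. Lui. Quantum algorithm for online exp-concave optimization. ICML 2024; arXiv:2410.19688.
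\bibitem{He22} J. He, F. Yang, J. Zhang, L. Li. Quantum algorithm for online convex optimization. Quantum Sci. Technol. 7, 2022.
\bibitem{Hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. JASA 58, 1963.
\bibitem{Hu} J. Hu, T. Li, X. Wang, Y. Xue, C. Zhang, H. Zhong. Quantum non-identical mean estimation: efficient algorithms and fundamental limits. arXiv:2405.12838.
\bibitem{Jordan} S. Jordan. Fast quantum algorithm for numerical gradient estimation. Phys. Rev. Lett. 95, 2005.
\bibitem{KLS} R. Kannan, L. Lov\'asz, M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. Discrete Comput. Geom. 13, 1995.
\bibitem{LZ} T. Li, R. Zhang. Quantum speedups of optimizing approximately convex functions with applications to logarithmic regret stochastic convex bandits. NeurIPS 2022.
\bibitem{Liu} B. Liu et al. Online Newton step algorithm with estimated gradient. Preprint, 2018.
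\bibitem{LC} G. H. Low, I. Chuang. Hamiltonian simulation by qubitization. Quantum 3:163, 2019.
\bibitem{NS} Non-stationary quantum bandits under a variation budget. arXiv:2612.36392.
\bibitem{Pinelis} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. Ann. Probab. 22, 1994.
\bibitem{SS} S. Shalev-Shwartz. Online learning and online convex optimization. Found. Trends Mach. Learn. 4, 2012.
\bibitem{Shamir} O. Shamir. On the complexity of bandit and derivative-free stochastic convex optimization. COLT 2013.
\bibitem{Wan} Z. Wan, Z. Zhang, T. Li, J. Zhang, X. Sun. Quantum multi-armed bandits and stochastic linear bandits enjoy logarithmic regrets. AAAI 2023.
\end{thebibliography}

\appendix

\section{Extended Related Works}\label{related}

\subsection{Online Convex Optimization}
The tangent inequality for $e^{-\alpha f}$ and the volume argument for exponential weights appear in \cite{HAK}. Shamir \cite{Shamir} showed that classical noisy feedback forces regret of order $\sqrt T$ even for smooth, strongly convex losses. Theorem~\ref{lower}(a) shows that this order persists for quantum players with classical memory.

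Algorithm~\ref{alg2} borrows several classical ideas. The sphere estimator is from \cite{FKM}. Shrinking a region and restarting when the regret is negative were used in \cite{HL,BLE}. Summing over dyadic intervals is the binary tree mechanism of differential privacy \cite{DNPR,CSS}. Padding its noise to a fixed law, so that it acts as a single perturbation of the regularizer, is from \cite{AS}. That argument needs linear losses that do not depend on the noise, which is why we keep two copies of the main sum.

\subsection{Quantum Optimization}
Jordan's algorithm \cite{Jordan} was applied to nonsmooth convex functions through a random shift in \cite{AGGW,CCLW}, and to online problems in \cite{He22,He24}. Theorem~\ref{exact} combines this technique with the tangent inequality.

The conversion of a probability oracle to a phase oracle is due to \cite{GAW}. Li and Zhang \cite{LZ} obtain regret $\widetilde O(n^5\log^2T)$ for one fixed convex loss, also with uncharged queries. Hu et al.\ \cite{Hu} combine different oracles coherently, with logarithmically many calls to each, when all their means are within the target accuracy of a common value. Quantum bandits whose means drift within a variation budget are studied in \cite{NS}. Lemma~\ref{counter} puts no restriction on how the means change.

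\section{Proof Details}\label{proofs}
Auxiliary symbols introduced in a proof are local to it.

\subsection{Proof of Lemma~\ref{jordan}}
Replacing $f$ by $\alpha f$, assume $\alpha=1$. At every interior point $y$ where $f$ is differentiable, concavity of $e^{-f}$ gives
\begin{equation}\label{tan}
0<e^{f(y)-f(u)}\le1-\nabla f(y)\cdot(u-y)\qquad(u\in\K).
\end{equation}
By (F1), $\Ball(x,\epsilon)\subset\K$. So \eqref{tan} shows that $f$ is $G$-Lipschitz on $\Ball(x,\epsilon/2)$, with $G=2/\epsilon$.

Put $c=\lceil n/\epsilon\rceil+1$, and let $M$ be the least power of two with $M\ge16Gdc\sqrt n/\epsilon$. Put $a=\epsilon^2/(4n)$ and $b=a\epsilon^2/(4Mn^2)$. Draw $y$ uniformly from $x+[-a,a]^n$. With one query prepare
\[
\ket\psi=M^{-n/2}\sum_{j\in\{0,\dots,M-1\}^n}\exp\Big(\frac{2\pi\mathrm iM}{4Gb}f(y+bj/M)\Big)\ket j .
\]
All queried points lie in $\Ball(x,\epsilon/2)$. Apply the inverse Fourier transform to each coordinate, measure $j'\in[-M/2,M/2)^n$, and output $\tilde g=4Gj'/M$.

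Let $\ket{\psi_0}$ be the same state with $f$ replaced by its tangent plane at $y$. For fixed $z=bj/M$ and almost every $y$, convexity gives
\[
0\le f(y+z)-f(y)-\nabla f(y)\cdot z\le(\nabla f(y+z)-\nabla f(y))\cdot z .
\]
The laws of $y$ and $y+z$ are within total variation distance $\|z\|_1/(2a)$. Hence the right side has mean at most $G\|z\|\|z\|_1/a\le Gn^{3/2}b^2/a$. Since $|e^{\mathrm i\phi}-1|^2\le2|\phi|$,
\[
\E_y\big\|\ket\psi-\ket{\psi_0}\big\|^2\le\pi Mn^{3/2}b/a\le\epsilon^2 .
\]
On $\ket{\psi_0}$ the procedure is phase estimation of the numbers $\partial_if(y)/(4G)\in[-1/4,1/4]$. Each is estimated within $c/M$, except with probability $1/(2(c-1))\le\epsilon/(2n)$ \cite[Theorem 11]{BHMT}. Therefore, with probability at least $1-2\epsilon$,
\[
\|\tilde g-\nabla f(y)\|\le4Gc\sqrt n/M\le\epsilon/(4d).
\]
Also $G\|y-x\|\le\epsilon/2$, and $\|u-x\|\le2d$ for $u\in\K$. It follows that $|\tilde g\cdot(u-x)-\nabla f(y)\cdot(u-y)|\le\epsilon$ and $f(x)\le f(y)+\epsilon$. Substituting in \eqref{tan} proves the lemma. \qed

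\subsection{Proof of Lemma~\ref{counter}}
\emph{One register.} For a large absolute constant $c$, put
\[
\theta=1/(cL),\qquad Z=c^2L^{3/2},\qquad J=\lceil(T+Z)^2\rceil,\qquad h=2\theta/\sqrt J .
\]
Then $\pi/h>T+Z$. On $\mathbb C^{J+1}$ define
\[
X\ket j=h(j-J/2)\ket j,\qquad \ket\psi=\binom{2J}{J}^{-1/2}\sum_{j=0}^J\binom Jj\ket j .
\]
In this state $j$ is hypergeometric, so $\E e^{\lambda X}\le e^{\lambda^2h^2J/8}=e^{\lambda^2\theta^2/2}$ \cite{Hoeffding}.

To \emph{read} a register, apply $e^{-\mathrm iu_0X}$ for a uniform $u_0\in[-\pi/h,\pi/h)$ and measure in the Fourier basis. If the outcome is $j'$, report $u=u_0+2\pi j'/(h(J+1))$, reduced modulo $2\pi/h$ to $[-\pi/h,\pi/h)$. On the state $e^{\mathrm i\phi X}\ket\psi$, the density of $u$ is proportional to $|\sum_j\binom Jje^{\mathrm i(\phi-u)hj}|^2$. Thus $u=\phi+\zeta$ modulo $2\pi/h$, where $\zeta$ has density proportional to $\cos^{2J}(h\zeta/2)$ on $[-\pi/h,\pi/h)$, whatever $\phi$ is.

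Since $\tan z\ge z$ on $[0,\pi/2)$, this density is $e^{-\theta^2\zeta^2}$ times a nonincreasing function of $|\zeta|$. Its tails are therefore at most those of the corresponding Gaussian:
\begin{equation}\label{tail}
\Pr[|\zeta|>Z]\le2e^{-\theta^2Z^2}=2e^{-c^2L}.
\end{equation}

\emph{The tree.} Keep a register in state $\ket\psi$, with operator $X_{l,i}$, for each level $0\le l<L$ and coordinate $1\le i\le n'$. Put $\Delta_t=f_t(y_t)-f_t(y'_t)$ and $\Theta_t=\sum_{l,i}w_{t,i}X_{l,i}$. Suppose first that step $t$ applies $e^{\mathrm i\Delta_t\Theta_t}$ exactly. It then reads and reinitializes the registers of each level $l$ with $2^l\mid t$.

Given the classical history, the registers are in a product of states $e^{\mathrm i\phi X}\ket\psi$. A register read at level $l$ has $\phi=\sum_{t-2^l<\tau\le t}\Delta_\tau w_{\tau,i}$, so $|\phi|\le T$. Each error $\zeta$ has the same law given the past, so the errors are i.i.d.\ and may be drawn in advance. No reduction modulo $2\pi/h$ occurs if $|\zeta|\le Z$.

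The binary expansion of $t$ splits $\{1,\dots,t\}$ into at most $L$ intervals that have been read. Output the sum of their readings, and add fresh classical copies of $\zeta$ so that each coordinate has exactly $L$ error terms. Conditioning every $\zeta$ on $|\zeta|\le Z$ gives an ideal counter with $\sigma=LZ$. At most $3TLn'=2^{O(L)}$ errors are used in total. By \eqref{tail}, for large $c$ the conditioning changes the transcript by at most $1/(2T)$ in total variation.

\emph{Implementation.} Let $\bar\Theta_t$ be $\Theta_t$ with its eigenvalues clipped to $[-1,1]$. In the exact process the $X_{l,i}$ are independent and have their initial law, since only phases have been applied. Hence $\Pr[|\Theta_t|>1]\le2e^{-1/(2L\theta^2)}=2e^{-c^2L/2}$. Using $\bar\Theta_t$ for $\Theta_t$ changes the state by at most twice the square root of this probability.

The unitary $O_{f_t,y}^\dagger\big((2\ket1\bra1-I)\otimes I\big)O_{f_t,y}$ block-encodes the scalar $2f_t(y)-1$. A controlled rotation of one ancilla block-encodes the known diagonal operator $\bar\Theta_t$. Together they block-encode $(2f_t(y)-1)\bar\Theta_t$. By (F5), $O(L)$ queries implement
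\[
e^{\mathrm i(2f_t(y_t)-1)\bar\Theta_t/2}\,e^{-\mathrm i(2f_t(y'_t)-1)\bar\Theta_t/2}=e^{\mathrm i\Delta_t\bar\Theta_t}
\]
with error $1/(4T^2)$. Replace the exact steps by the implemented ones from last to first, so that each replaced step acts on a state of the exact process. For large $c$, the total change is at most $1/(2T)$. \qed

\subsection{Proof of Lemma~\ref{tangent}}
The function $f$ is convex, and Lipschitz on $\Ball(m,s)$. As an average of tangent planes, $a$ satisfies $a\le f$. Also $\E a(Y)=\E a(Y')=a(m)=\E f(Y)-\gamma$. The divergence theorem gives
\[
\nabla a=\tfrac ns\E[f(Y')S],\qquad \gamma=n(\E f(Y')-\E f(Y)).
\]
So $\E(f-a)(Y')=(1+1/n)\gamma$, which proves (i). These identities also give (ii), because $\E[f(Y)S]=0$ and $S\cdot(x-Y')=S\cdot(x-m)-s$.

For (iii), take expectations in $f(rU)\ge f(Y)+\nabla f(Y)\cdot(rU-Y)$ and use $rU=(r/s)(Y-m)$.

For (iv), write $x=m+\lambda z$ with $\|z\|=1$ and $\lambda\ge0$. We have $\E|U_1|=\frac n{n+1}\E|S_1|\ge\frac12\sqrt{2/(\pi n)}\ge1/(3\sqrt n)$. So the weight $w=1+\lambda\operatorname{sgn}(z\cdot U)/(s\E|U_1|)$ lies in $[0,2]$, with $\E w=1$ and $\E[wY]=x$. Jensen's inequality for the nonnegative convex function $f-a$ gives $(f-a)(x)\le\E[w(f-a)(Y)]\le2\gamma$.

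For (v), put $\Delta=f(y)-f(y')$ and $z=(y+y')/2$. Concavity of $e^{-\alpha f}$ gives
\[
\frac{f(y)+f(y')}2-f(z)\ge\frac1\alpha\ln\cosh\frac{\alpha\Delta}2\ge\frac{\alpha\Delta^2}{10},
\]
since $\ln\cosh\xi\ge2\xi^2/5$ for $|\xi|\le1/2$. Now use $f(z)\ge a(z)=(a(y)+a(y'))/2$. \qed

\subsection{Proof of Theorem~\ref{exact}}
The randomness of Lemma~\ref{jordan} is drawn after $f_t$ is fixed. So its conclusion holds in all rounds with probability at least $1-2\epsilon T\ge1-\delta$. Then each $p_t$ is positive on $\K$, and $\ell_t=-\alpha^{-1}\ln p_t$ is $\alpha$-exp-concave. Since $p_t$ is affine,
\[
1+\epsilon=p_t(x_t)=(1-\epsilon)p_t(z_t)+\epsilon p_t(0)\ge(1-\epsilon)p_t(z_t).
\]
Thus $\ln p_t(z_t)\le3\epsilon$, and for $u\in\K$,
\[
\alpha(f_t(x_t)-f_t(u))\le\epsilon+\ln p_t(u)\le\alpha(\ell_t(z_t)-\ell_t(u))+4\epsilon .
\]
Summing gives $R(T)\le R_{\mathcal A}+\delta/\alpha$.

For the last claim, consider any $\alpha$-exp-concave $\ell_t$ and put $p_t=e^{-\alpha\ell_t}$. Exponential weights lets $z_t$ be the mean of the density proportional to $\prod_{\tau<t}p_\tau$ on $\K$. By Jensen's inequality and telescoping, $\prod_tp_t(z_t)\ge\E\prod_tp_t(Z)$ for $Z$ uniform on $\K$. Fix $u\in\K$, and let $\lambda\in[0,1]$ be least with $Z\in(1-\lambda)u+\lambda\K$. Then $\lambda$ has density $n\lambda^{n-1}$ and $p_t(Z)\ge(1-\lambda)p_t(u)$. Finally $\E(1-\lambda)^T=\binom{T+n}n^{-1}$. \qed

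\subsection{Proof of Lemma~\ref{epoch}}
By (F1) and $s<\rho$, each $\Ball(m^i,s)$ lies in the interior of $P$. Both types of $\ell$ have norm at most $\sqrt2nd/s\le\Lambda-1$, so $\|w\|\le1$.

Let $\tilde a^i_t=\omega(f_t(y)-f_t(y'))\ell$ if round $t$ samples the index $i$, and $\tilde a^i_t=0$ otherwise. Write $\E_t$ for expectation given $f_t$ and everything before the sampling in round $t$. Each pair of index and type has probability $1/\omega$, so Lemma~\ref{tangent}(ii) gives
\[
\E_t\tilde a^i_t=a^i_t-c_t,\qquad \|a^i_t-c_t\|\le\Lambda,\qquad \|\tilde a^i_t\|\le\omega\Lambda .
\]
In particular, with $h=0$ before the first round of an epoch,
\begin{equation}\label{step}
\text{one round changes $h$ by at most $4\Lambda\le4B$ on $P$.}
\end{equation}
Put $\tilde A^i_t=\sum_\tau\tilde a^i_\tau$, $\ V^i_t=\sum_\tau\E_\tau\|\tilde a^i_\tau\|^2$, $\ \Gamma^i_t=\sum_\tau\gamma^i_\tau$, $\ \tilde g_t=\nabla\tilde a^0_t$ and $\bar\mu_t=\bar x_t/(1-\rho)\in P$. After round $t$, each $\hat A^i$ is within $\Xi$ of $\tilde A^i_t$, and $\hat A^*$ is within $\Xi$ of $\tilde A^0_t$. From $B\ge B_0$ we have
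\begin{equation}\label{params}
\Xi\le B/2,\qquad \omega\Lambda\le B,\qquad v\le B^2/2,\qquad 2\eta\Xi/d\le s/(3\sqrt n).
\end{equation}

\emph{Step 1: the test centers.} We claim that, except with probability $1/T$,
\begin{equation}\label{test}
\max_{i\ge1}F_t(m^i)\ge\E F_t(rU)-1\qquad\text{for all }t.
\end{equation}
Condition on the history before an epoch, and imagine continuing that epoch to round $T$ with no cut or restart. Blocks $0$ and $*$ do not use the test centers. So the decisions and losses in this continuation are independent of the test centers, even for an adaptive adversary. They agree with the actual ones until the epoch ends.

Fix these losses and $t$. The claim is unaffected by constants, so consider $F=\sum_\tau f_\tau$, with values in $[0,T]$. Let $\bar F(y)=\max\{F(y),F(-y)\}$, and let $\lambda$ be least with $\Pr[\bar F(U/10)\le\lambda]\ge4/5$. Apply (F2) to $C=\{y\in\Ball(0,1/10):\bar F(y)\le\lambda\}$. It gives $\Pr[rU\notin C]\le2^{-L}\le1/T$, so $\E F(rU)\le\lambda+1$. On the other hand $\Pr[\bar F(U/10)\ge\lambda]\ge1/5$. Hence $\max_{i\ge1}F(m^i)\ge\lambda$, except with probability $(4/5)^{10L}\le T^{-3}$. A union bound over epochs and rounds proves the claim.

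\emph{Step 2: concentration.} In each epoch consider the $k+3$ martingales
\[
\tilde A^i_t-A^i_t\quad(0\le i\le k),\qquad \sum_\tau(g_\tau-\tilde g_\tau)\cdot\bar\mu_\tau,\qquad \frac1{\omega\Lambda}\sum_\tau\big(\|\tilde a^0_\tau\|^2-\E_\tau\|\tilde a^0_\tau\|^2\big).
\]
Their increments have norm at most $2\omega\Lambda$. Their conditional second moments sum to at most $V^i_t$, $V^0_t$ and $V^0_t$ respectively. By (F3), each has norm at most $B/2$ whenever the corresponding $V$ is at most $v$, except with probability
\[
2\exp\Big(-\frac{\alpha B}{1284\,\omega\Lambda^2}\Big)\le2e^{-7L}.
\]
We have $2T(k+3)e^{-7L}\le1/T$. Let $\mathcal G$ be the event that \eqref{test} and all these bounds hold. For an oblivious adversary, the noise in block $*$ affects only the decisions $x_t$, which do not appear in $\mathcal G$. From now on assume $\mathcal G$.

\emph{Step 3: the variance is small until a cut.} Suppose that
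\begin{equation}\label{hyp}
h_t(2m^i)\le2W\qquad\text{for all }i\ge1.
\end{equation}
Omit the index $t$. Put $\phi=\E F(rU)-M$ and, for $i\ge1$, $\phi^i=\E F(m^i+sU)-M$. These are nonnegative, since $F\ge A^0\ge M$ on $P$. Summing Lemma~\ref{tangent}(iii) and (i) over the epoch gives
\begin{equation}\label{sums}
A^i(0)-M+\Gamma^i/\rho\le\phi\quad(i\ge0),\qquad A^i(m^i)-M=\phi^i-\Gamma^i\quad(i\ge1).
\end{equation}
Since $A^i(2m^i)=2A^i(m^i)-A^i(0)$ and $\rho\le1/4$, for $i\ge1$ we get
\[
2W\ge A^i(2m^i)-M\ge2\phi^i-\phi+\Gamma^i/(2\rho).
\]
By \eqref{test} and Jensen's inequality, some $i$ has $\phi^i\ge\phi-1$. Hence $\phi\le2W+2\le3W$. Using this in the last display and in \eqref{sums} with $i=0$ yields
\begin{equation}\label{small}
\phi^i\le5W/2,\qquad \Gamma^i\le10B,\qquad \Gamma^0\le3B,\qquad A^0(0)-M\le3W .
\end{equation}
Now apply Lemma~\ref{tangent}(v) and (i), with the plane $a^i_\tau$ for slope samples and the plane $a^0_\tau$ for level samples. For $i\ge1$, using $A^0(m^i)\ge M$ and $\Lambda\ge40/\rho$,
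\[
V^i\le\frac{5\omega}\alpha\big(3\Lambda^2\Gamma^i+\phi^i+\Gamma^0\big)\le v .
\]
For $i=0$ the level samples vanish, and $V^0\le15\omega\Lambda^2\Gamma^0/\alpha\le v$. By Step 2 and \eqref{params}, $\|\hat A^i-A^i\|\le B$ for all $i$. So $|\hat h_t-h_t|\le4B$ on $P$.

We now prove \eqref{hyp} by induction. In the first round of an epoch it follows from \eqref{step}. If the epoch continued past round $t-1$, then $\hat h_{t-1}(2m^i)\le W$, and so $h_t(2m^i)\le W+8B\le2W$. Thus all conclusions of this step hold in every round.

On $\K$ we have $h_t\le F-M\le T+\phi\le T+3W$, which completes (a). Part (b) follows from $d^2\|g_\tau\|^2\le\E_\tau\|\tilde a^0_\tau\|^2$.

\emph{Step 4: the player's loss.} Let $\nu$ be an independent copy of the gradient of the noise in $\hat A^*$. Its law is the same in all rounds, and $\|\nu\|\le\Xi/d$. By definition,
\[
\bar\mu_\tau=\E_\nu\,\Pi_P\big(-\eta(\nabla\tilde A^0_{\tau-1}+\nu)\big).
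\]
Steps 2 and 3 and \eqref{params} give $\sum_\tau\|\tilde a^0_\tau\|^2\le v+\omega\Lambda B/2\le B^2$. Hence $\eta\sum_\tau\|\tilde g_\tau\|^2\le B$. Apply (F4) to the realized sequence $\tilde g_\tau$ with $\Psi(x)=\nu\cdot x+\|x\|^2/(2\eta)$, and average over $\nu$. For all $u\in P$,
\[
\sum_\tau\tilde g_\tau\cdot(\bar\mu_\tau-u)\le2\Xi+B/2+B\le5B/2 .
\]
By Step 2, replacing $\tilde g_\tau$ by $g_\tau$ costs at most $B/2$ in the terms with $\bar\mu_\tau$ and $B/2$ in those with $u$. Taking $u$ to minimize $A^0_t$ gives $\sum_\tau(a^0_\tau(\bar\mu_\tau)-c_\tau)\le M_t+4B$.

Projections are nonexpansive, so in round $\tau$ we have $\|x_\tau-m^0\|\le2\eta\Xi/d\le s/(3\sqrt n)$. By Lemma~\ref{tangent}(iv),
\[
f_\tau(x_\tau)\le a^0_\tau(x_\tau)+2\gamma^0_\tau=(1-\rho)a^0_\tau(\bar\mu_\tau)+\rho a^0_\tau(0)+2\gamma^0_\tau+\chi_\tau .
\]
Summing and using \eqref{small},
\[
\sum_\tau(f_\tau(x_\tau)-c_\tau)\le(1-\rho)(M_t+4B)+\rho(M_t+3W)+6B+\sum_\tau\chi_\tau\le M_t+13B+\sum_\tau\chi_\tau .
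\]
Subtracting $F_t(u)\ge M_t+h_t(u)$, valid for all $u\in\K$, proves (c). \qed

\subsection{Proof of Lemma~\ref{phase}}
Let $\K=P_1\supset P_2\supset\cdots$ be the bodies of a phase. Let $h^{(i)},\hat h^{(i)}$ be the functions at the end of its $i$th epoch. Both are nonnegative on $P_i$. Whenever the restart test fails, the current body contains a point $x^\circ$ at which the functions $\hat h$ of the phase sum to less than $W/2$. Each of them is then less than $W/2$ at $x^\circ$. In particular, a cut keeps all points of the current body near $x^\circ$, so it leaves a convex body.

\emph{Number of epochs.} Suppose epoch $j$ ends in a cut, and take $x^\circ$ from its last round. Put $\epsilon=1/(24T)$ and $C=(1-\epsilon)x^\circ+\epsilon\K$. For $i\le j$, convexity and Lemma~\ref{epoch}(a) show that on $C$
\[
h^{(i)}\le W/2+4B+\epsilon(T+3W)\le2W/3+4B .
\]
If $C\subset P_i$, then $\hat h^{(i)}\le2W/3+8B\le W$ on $C$, so $C\subset P_{i+1}$. By induction, $\operatorname{vol}P_{j+1}\ge\epsilon^n\operatorname{vol}\K$.

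Each convex set $P_{i+1}$ misses a point of norm at most $1/5$ in the isotropic coordinates of $P_i$. It therefore misses a closed half-space containing that point. Since $1/e-1/5>1/6$, (F1) gives $\operatorname{vol}P_{i+1}\le\frac56\operatorname{vol}P_i$. Thus $j\le n\ln(24T)/\ln(6/5)<N$, and the phase has at most $N$ epochs.

\emph{Discarded points.} Let round $t$ lie in epoch $j$. Some $x^\circ\in P_j$ satisfies
\[
H_t(x^\circ)\le W/2+4NB+4B<W-4B .
\]
Indeed, if $t$ starts the phase, any point works by \eqref{step}. Otherwise take $x^\circ$ from round $t-1$ and use Lemma~\ref{epoch}(a) and \eqref{step}.

Let $u\in\K\setminus P_j$, and let $z$ be the last point of $P_j$ on the segment from $x^\circ$ to $u$. Since $P_j=\{x\in\K:\hat h^{(i)}(x)\le W\text{ for all }i<j\}$, continuity gives $\hat h^{(i)}(z)=W$ for some $i<j$. All terms of $H_t$ are nonnegative at $z$. Hence $H_t(z)\ge W-4B>H_t(x^\circ)$, and convexity gives $H_t(u)\ge H_t(z)$.

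So $\min_\K H_t=\min_{P_j}H_t\ge0$. At a restart, this minimum is at least $W/2-4NB=16NB$. \qed

\subsection{Proof of Theorem~\ref{main}}
If $pT<3L$, then $R(T)\le T\le B$ and we are done. Otherwise, by Chernoff's bound, more than $2pT=T/q$ rounds make queries with probability at most $e^{-pT/3}\le1/T$. Together with Lemma~\ref{counter}, this puts the actual run within total variation distance $2/T$ of the ideal run.

Consider the ideal run on $\mathcal G$, and sum Lemma~\ref{epoch}(c) over all epochs. Apart from the terms $\chi_t$, Lemma~\ref{phase} shows that each phase ending in a restart contributes at most $13NB-16NB<0$. The last phase contributes at most $13NB$. So
\[
R(T)\le13NB+\sum_{t=1}^T\chi_t\qquad\text{on }\mathcal G .
\]
Condition on all randomness except the noise in block $*$. Because the adversary is oblivious, this determines $\mathcal G$, the epochs, the inputs of the counter, and all $g_t$ and $\bar x_t$. The noise in block $*$ is independent of these. Hence $x_t$ has conditional mean $\bar x_t$, and $\E[\chi_t\mathbf 1_{\mathcal G}]=0$. Since $|R(T)|\le T$, the actual run has $\E R(T)\le13NB+O(1)$.

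Finally $N=O(nL)$, $\Lambda=O(n^3L^2)$, $\omega=O(L^2)$ and $\sigma=O(L^{5/2})$. Therefore $NB_0=O(n^7L^{19/2}/\alpha)$. \qed

\subsection{Proof of Theorem~\ref{adaptive}}
As in the previous proof, we may pass to the ideal run and assume $\mathcal G$, at a total cost of $4/T$ in probability. We have $\|x_t-\bar x_t\|\le2\eta\Xi/d=2d\Xi/B$. By Lemma~\ref{epoch}(b) and the Cauchy--Schwarz inequality, each epoch satisfies
\[
\sum_\tau\chi_\tau\le\frac{2\Xi}B\sqrt{Tv}\le B,
\]
where the last step is equivalent to $B^3\ge640\,\Xi^2\omega\Lambda^2T/\alpha$. An epoch thus contributes at most $14B-h(u)$ to the regret against $u$. By Lemma~\ref{phase}, completed phases contribute at most $14NB-16NB<0$, so $R(T)\le14NB$. The stated order follows from $\Xi^2\omega\Lambda^2=\widetilde O(n^{13})$. \qed

\subsection{Proof of Theorem~\ref{lower}}
The losses depend only on the first coordinate, which we call $x\in[-1,1]$. For $|g|\le1/10$ let
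\[
f_g(x)=\tfrac12+gx+g^2x^2\in[0.4,0.61].
\]
Since $f_g''=2g^2\ge(f_g')^2$, this loss is $1$-exp-concave. Let its oracle $O_g$ rotate one qubit by the angle $\arcsin\sqrt{f_g(x)}$. Then $\|O_g-O_0\|\le2|g|$ in operator norm, and the same holds for inverses and controlled versions. For losses $f_{g_t}$, put $G_t=g_1+\dots+g_t$. Comparing with the better endpoint gives
\begin{equation}\label{lb}
R(T)\ge\sum_tg_tx_t+|G_T|-\sum_tg_t^2 .
\end{equation}

\emph{(a)} Put $\epsilon=1/(12\kappa\sqrt T)$ and consider the constant sequences $g_t=\epsilon$ and $g_t=-\epsilon$. Fix the classical history before a round. By the hybrid argument \cite{BBBV}, the two purified states at the end of the round are within distance $4\kappa\epsilon$. So the two laws of the new classical information have Bhattacharyya coefficient at least $1-8\kappa^2\epsilon^2$. By induction, the two full histories have coefficient at least $(1-8\kappa^2\epsilon^2)^T\ge17/18$. Their total variation distance is thus at most $\sqrt{1-(17/18)^2}\le1/3$, and the two means of $x_t$ differ by at most $2/3$. By \eqref{lb}, the average of the two expected regrets is at least $\epsilon T(1-\frac13-\epsilon)\ge\epsilon T/2$.

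\emph{(b)} Put
\[
m=\big\lceil(72\sqrt T/\kappa)^{2/3}\big\rceil,\qquad \epsilon=\frac1{24\kappa m},\qquad b=6\epsilon\sqrt{mT}.
\]
Then $2\le m\le T$, $3\epsilon\le1/10$ and $3\epsilon m\le b/2$. Define the player's tracking error $e_t=x_t+G_{t-1}/b$. Divide time into $\lfloor T/m\rfloor$ blocks of length $m$ and a remainder. Call a block \emph{active} if $|G|<b$ at its start. For an active block, the adversary draws a fresh uniform sign $\varsigma$ and plays
\[
g_t=\epsilon\,(2\operatorname{sgn}e_t+\varsigma),\qquad\text{with }\operatorname{sgn}0=1 .
\]
In all other rounds $g_t=0$. Then $g_te_t\ge\epsilon|e_t|$ in active blocks, and $|G_T|\le3b/2$. Since $\sum_tg_tG_{t-1}\le G_T^2/2$, \eqref{lb} gives
\begin{equation}\label{lb2}
R(T)\ge\sum_tg_te_t+\Big(|G_T|-\frac{G_T^2}{2b}\Big)-9\epsilon^2T .
\end{equation}
The bracket is nonnegative. If some block is inactive, then $|G_T|\ge b$ and the bracket is at least $3b/8$.

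Condition on the history before an active block, and let $\mathbb P_\pm$ be the laws of its $m$ decisions for $\varsigma=\pm1$. Replacing all queries in the block by $O_0$ changes either law by at most $6\kappa m\epsilon=1/4$ in total variation. The resulting law does not depend on $\varsigma$. Hence $\mathbb P_+$ and $\mathbb P_-$ have a common part of mass at least $1/2$.

Now fix any sequence of decisions in the block, and run the adversary on it with both signs. If $G^+_{t-1}\ge G^-_{t-1}$, then $e^+_t\ge e^-_t$ and $g^+_t-g^-_t\ge2\epsilon$. So $G^+-G^-\ge2\epsilon i$ after $i$ rounds of the block, and
\[
\sum_t(|e^+_t|+|e^-_t|)\ge\sum_{i=0}^{m-1}\frac{2\epsilon i}b=\frac{\epsilon m(m-1)}b .
\]
Integrate over the common part and average over $\varsigma$. This shows that an active block adds at least $\epsilon^2m(m-1)/(4b)$ to $\sum_tg_te_t$ in conditional expectation. Moreover,
\[
\Big\lfloor\frac Tm\Big\rfloor\frac{\epsilon^2m(m-1)}{4b}\ge\frac{\epsilon^2mT}{16b}=\frac{\epsilon\sqrt{mT}}{96}.
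\]
Let $\beta$ be the probability that all blocks are active. The expected number of active blocks is at least $\beta\lfloor T/m\rfloor$. By \eqref{lb2},
\[
\E R(T)\ge\beta\,\frac{\epsilon\sqrt{mT}}{96}+(1-\beta)\frac{3b}8-9\epsilon^2T\ge\frac{\epsilon\sqrt{mT}}{192},
\]
because $m^{3/2}\ge72\sqrt T/\kappa$ is equivalent to $9\epsilon^2T\le\epsilon\sqrt{mT}/192$. The right side equals $\sqrt{T/m}/(4608\kappa)=\Omega(T^{1/3}/\kappa^{2/3})$. \qed

\end{document}
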